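\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Spanning components and spheres in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allsop, Lamaison, Lang and Rathke found the vertex-degree thresholds for spanning components and spanning surfaces in $3$-graphs. We consider all uniformities $k$. We show that the vertex-degree thresholds for spanning components and spanning spheres are both $1-\Theta(\sqrt{\log k/k})$, and that the conjectured value $1/2$ for components fails for every $k\ge5$. The threshold for spheres in $4$-graphs lies between $0.54$ and $0.59$, which answers their question of whether it equals $5/8$. We also prove that the codegree threshold for spanning spheres is exactly $1/3$ for every $k\ge4$. This disproves a conjecture of Georgakopoulos, Haslegrave, Montgomery and Narayanan, who predicted $1/k$. The results on spheres hold for all closed connected triangulable manifolds.
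\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem, essentially the same minimum degree makes a graph connected and gives it a spanning copy of the circle. This paper concerns the two corresponding thresholds in $k$-uniform hypergraphs, or \emph{$k$-graphs}.

\subsection{Spanning components}

We identify a $k$-graph $G$ with its edge set. The \emph{link} of a set $S$ is $L(S)=\{e\setminus S: S\subseteq e\in G\}$, and $\delta_d(G)$ is the least size of the link of a $d$-set. The \emph{shadow} $\partial G$ consists of the $(k-1)$-sets that lie in an edge. Two edges are \emph{adjacent} if they share $k-1$ vertices, and the resulting connected classes of edges are the \emph{(tight) components}. Distinct components have disjoint shadows. A subgraph is \emph{spanning} if its edges cover all vertices.

The \emph{$d$-degree threshold} of a property is the infimum of all $\delta$ such that, for every $\eps>0$ and all large $n$, every $n$-vertex $k$-graph with $\delta_d(G)\ge(\delta+\eps)\binom{n-d}{k-d}$ has the property. Let $\delta_d^{\SC}(k)$ be the threshold for having a spanning component.

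Allsop, Lamaison, Lang and Rathke \cite[Theorem 1.2]{ALLR} proved that $\delta_1^{\SC}(3)=1/2$. Our first result draws a stronger conclusion at the same asymptotic degree.

\begin{theorem}\label{thm:three}
Every $n$-vertex $3$-graph $G$ with $\delta_1(G)>n^2/4$ has a component $C$ with $|\partial C|>n^2/4$.
\end{theorem}

Such a shadow meets the link of every vertex, so $C$ is spanning. The same authors conjectured that degree above $\frac12\binom{n-1}{k-1}$ forces a spanning component for all $k$ \cite[Conjecture 4.1]{ALLR}. This is false.

\begin{theorem}\label{thm:false}
We have $\delta_1^{\SC}(k)>1/2$ for every $k\ge5$.
\end{theorem}

In fact $\delta_1^{\SC}(k)$ tends to $1$, and Theorem~\ref{thm:order} below gives the rate.

\subsection{Spanning spheres}

Throughout, a \emph{manifold} is a closed connected triangulable manifold of dimension $k-1$. A \emph{copy} of a manifold $M$ is a $k$-graph whose edges generate a simplicial complex homeomorphic to $M$. Let $\delta_d^M(k)$ be the threshold for containing a spanning copy of $M$, and write $\delta_d^{\HS}(k)$ when $M$ is the sphere. Copies of manifolds are tightly connected, so $\delta_d^{\SC}(k)\le\delta_d^M(k)$.

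The study of these thresholds goes back to a question of Gowers and of Conlon (see \cite{GHMN}). For every surface $M$, Georgakopoulos, Haslegrave, Montgomery and Narayanan \cite{GHMN} showed that $\delta_2^M(3)=1/3$, and $\delta_1^M(3)=5/9$ was proved in \cite[Theorem 1.5]{ALLR}. Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia \cite{ILMPS} treated spheres under supported codegree conditions.

For $k\ge4$, the best previous upper bound that we know of is $\delta_d^{\HS}(k)\le\delta_d^{\HF}(k)$ \cite[Theorem 1.7]{ALLR}, where $\delta_d^{\HF}(k)$ is the threshold for the Hamilton frameworks of Lang and Sanhueza-Matamala \cite{LS}. Put $r=k-d$. This bound equals $1/2$, $5/9$ and $5/8$ for $r=1,2,3$, and Lin, Wang, Zhang and Zhou \cite{LWZZ} recently evaluated it for odd $r$ when $d$ is not too small. By a construction of Han and Zhao \cite{HZ}, it is always at least $1-O(r^{-1/2})$.

We begin with the codegree. It was conjectured in \cite{GHMN} that codegree $n/k$ forces a spanning sphere. Di Braccio, Hearn, Lada, Neve and Zhang \cite{DHLNZ} confirmed that it forces a spanning component when $k=4$. We show that the threshold for spheres does not depend on $k$ at all.

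\begin{theorem}\label{thm:codegree}
For every $k\ge4$ and every manifold $M$, we have $\delta_{k-1}^M(k)=1/3$.
\end{theorem}

The lower bound takes the following explicit form.

\begin{lemma}\label{lem:codegree}
For $k\ge4$ and large $n$, there is an $n$-vertex $k$-graph $G$ with $\delta_{k-1}(G)\ge\lfloor n/3\rfloor-k$ that contains no spanning copy of any manifold.
\end{lemma}

The next theorem extends both vertex-degree results of \cite{ALLR} to all uniformities. It determines the distance of the thresholds from $1$ up to a constant factor for $d=1$, and more generally whenever $k-d\ge k^{\Omega(1)}$.

\begin{theorem}\label{thm:order}
There are absolute constants $c,C>0$ such that, for all $k\ge4$, all $1\le d\le k-2$ and every manifold $M$,
\[
1-C\sqrt{\frac{\log k}{k-d}}\le\delta_d^{\SC}(k)\le\delta_d^M(k)\le1-c\sqrt{\frac{\log(k-d)}{k-d}}.
\]
\end{theorem}

Finally, the constants $5/9$ and $5/8$ can be lowered as soon as $k\ge4$. In particular $\delta_1^{\HS}(4)\ne5/8$, which settles \cite[Problem 4.4]{ALLR}.

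\begin{theorem}\label{thm:small}
For every $k\ge4$ and every manifold $M$, we have $\delta_{k-2}^M(k)\le1/2$ and $\delta_{k-3}^M(k)\le0.59$. For $k=4$, we also have $\delta_1^M(4)\ge0.54$.
\end{theorem}

The reason for the change at $k=4$ is that a $k$-partite sphere can then have almost all its vertices in one part. Hence no perfect fractional matching is needed, and it is enough to find a robust component whose shadow meets every vertex link substantially.

\subsection*{Organisation of the paper}
Section~\ref{sec:components} constructs hypergraphs without spanning components and then finds components with large shadows. Section~\ref{sec:spheres} turns such components into spanning manifolds and gives the remaining constructions. Section~\ref{sec:conclusion} lists what is left open. Logarithms are natural, $S+v$ means $S\cup\{v\}$, and we omit inessential rounding.

\section{Spanning components}\label{sec:components}

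As in \cite{DHLNZ,GHM}, we often regard components as colours on the $(k-1)$-sets.

\subsection{Constructions}

In both constructions we colour the edges so that adjacent edges have the same colour and each colour misses a vertex.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Put $r=k-1\ge4$. Take a set $U$ of $n-2$ vertices with disjoint subsets $X$ and $W$ of sizes $pn$ and $wn$. All densities below are limits as $n\to\infty$.

First colour an $r$-subset of $U$ red if it has at least two vertices in $X$, and blue otherwise. Let $p_0$ be the value of $p$ for which both colours have density $1/2$. Call a $k$-set \emph{monochromatic} if all its $r$-subsets have one colour. This holds unless it has exactly two vertices in $X$. A binomial variable with parameters $r,p_0$ takes each of the values $1$ and $2$ with probability less than $1/2$. So there is $\eta>0$ such that, for $p$ near $p_0$, at least a $(1/2+\eta)$-fraction of the $k$-sets at each vertex are monochromatic.

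Now recolour an $r$-set green if it has at least $r-1$ vertices in $W$, and red if it has exactly $r-2$. As $r-2\ge2$, this affects at most an $rw$-fraction of the $k$-sets at any vertex. Fix a sufficiently small $w>0$. By continuity, we can choose $p$ near $p_0$ so that red now has density $1/2-w^r/2$.

Fix $z\in X$ and add two vertices $x,y$. Take as edges the monochromatic $k$-subsets of $U$, the sets $S+x$ with $S$ red or $S\subseteq W$, and the sets $S+y$ with $S$ blue or green. Each edge inherits the colour of its $r$-subsets in $U$. Delete the green edges containing $z$. The vertices $x,y$ have relative degree $1/2+w^r/2$, and all others have relative degree at least $1/2+\eta-rw>1/2$.

An $r$-set sharing $r-1$ vertices with a subset of $W$ is green, and an $r$-set sharing $r-1$ vertices with a green set is not blue. It follows that adjacent edges have the same colour. But blue misses $x$, red misses $y$ and green misses $z$.
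\end{proof}

For large $k$ we use a random partition into balls, in the manner of C\u{a}linescu, Karloff and Rabani \cite{CKR}. Separators of a similar density in the hypercube were found by Balogh, M\'esz\'aros and Wagner \cite{BMW}.

\begin{lemma}\label{lem:balls}
There is $C>0$ such that $\delta_d^{\SC}(k)\ge1-C\sqrt{\log k/(k-d)}$ for all $1\le d<k$.
\end{lemma}

\begin{proof}
Let $r=k-d$, $m=\lceil5\log k\rceil$, $R=\lceil\sqrt{rm}/100\rceil$ and $\zeta=2m/R$. By taking $C$ large, we may assume that $r\ge10^6m$. Then $10m\le R\le\sqrt{rm}/50$ and $1/k\le\zeta\le200\sqrt{m/r}$.

The $\ell_1$-ball $B_s$ of radius $s$ in $\ZZ^m$ has $\sum_j2^j\binom mj\binom sj\le2^m\binom{s+m}m$ points. Hence
\[
|B_{R-1}|\ge(1-\zeta)|B_{R+1}|
\quad\text{and}\quad
|B_{2R+2}|\le(6eR/m)^m\le e^{-m}(r/m)^{m/2},
\]
where the first inequality holds term by term. Let $Y$ be the sum of $r$ independent uniformly chosen standard basis vectors of $\ZZ^m$. Then $Y$ is distributed as $m$ independent Poisson variables of mean $r/m$, conditioned on having sum $r$. That event has probability at least $1/(e\sqrt r)$, and a Poisson variable of mean $\lambda$ has point probabilities at most $\lambda^{-1/2}$. Therefore
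\begin{equation}\label{eq:spread}
\PP(Y\in x+B_{2R+2})\le e\sqrt r\,e^{-m}\le k^{-3}\qquad\text{for all }x\in\ZZ^m.
\end{equation}

Give the points of $\ZZ^m$ independent uniform labels in $[0,1]$. The \emph{colour} of $x$ is the point of $x+B_R$ with least label. Call $x$ \emph{good} if the least label in $x+B_{R+1}$ occurs in $x+B_{R-1}$, and \emph{bad} otherwise. A good point has the same colour as every point at distance one. Each point is bad with probability at most $\zeta$.

For $a\in\ZZ^m$, let $\beta_a$ be the probability over $Y$ that $a+Y$ is bad. Put $t=k^2$ and take independent copies $Y_1,\dots,Y_t$ of $Y$. Call $i$ \emph{fresh} if $Y_i$ is at distance more than $2R+2$ from all earlier copies. Given the copies, the events that $a+Y_i$ is bad are independent over the fresh $i$. If $F$ is the number of fresh indices, then \eqref{eq:spread} gives
\[
\EE\beta_a^t\le\EE\zeta^F\le(\zeta+tk^{-3})^t\le(2\zeta)^t.
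\]
So $\PP(\beta_a>4\zeta)\le2^{-t}$. Since $k^m<2^t$, we can fix labels with $\beta_a\le4\zeta$ for all $a\in\{0,\dots,d\}^m$.

Split $n$ vertices into $m$ equal parts. The \emph{type} of a set is the vector of its intersection sizes with the parts, and its colour is that of its type. For each of the boundedly many colours $i$ of $k$-sets, choose a different vertex $z_i$. A $k$-set of colour $i$ is an edge if its type is good and it avoids $z_i$. Adjacent edges both have the colour of their intersection, so no component is spanning.

A random $k$-set containing a given $d$-set $D$ of type $a$ has type distributed as $a+Y$, up to an error $o(1)$. Each colour class lies in a translate of $B_R$, and $D$ contains at most $d$ of the vertices $z_i$. So this $k$-set is a non-edge with probability at most $4\zeta+dk^{-3}+o(1)\le5\zeta$.
\end{proof}

\subsection{Components with large shadows}

The first step of the next proof, which reduces to two components, corresponds to Cases 2 and 3 in the proof of \cite[Theorem 1.2]{ALLR}. Under our hypothesis it has a short proof.

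\begin{proof}[Proof of Theorem~\ref{thm:three}]
Give a vertex set $U$ the \emph{measure} $\mu(U)=|U|/n$, and write $\int_Uf(u)=\frac1n\sum_{u\in U}f(u)$. The \emph{weight} of a graph is $2/n^2$ times its number of edges. Every link $L(v)$ has weight above $1/2$, and so has a connected piece of measure above $1/2$. Hence $G$ has a component $C_v$ for which $A_v=\{u:uv\in\partial C_v\}$ has measure above $1/2$. An edge of $L(v)$ either avoids $A_v$, or lies inside $A_v$ and belongs to $\partial C_v$.

Suppose that $C_{v_1},C_{v_2},C_{v_3}$ are distinct. Write $A_i=A_{v_i}$ and $\mu(A_i)=1/2+\alpha_i$, where $\alpha_1\ge\alpha_2\ge\alpha_3>0$. The number of ordered pairs in $A_i^2$ that are not edges of $L(v_i)$ is less than
\[
\big((\tfrac12+\alpha_i)^2+(\tfrac12-\alpha_i)^2-\tfrac12\big)n^2=2\alpha_i^2n^2.
\]
A pair lying in $j$ of the sets $A_i^2$ is counted here at least $j-1$ times. This gives the contradiction
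\[
2\sum_i\alpha_i^2>\mu(A_1\cap A_2)^2+\mu(A_1\cap A_3)^2\ge(\alpha_1+\alpha_2)^2+(\alpha_1+\alpha_3)^2\ge2\sum_i\alpha_i^2.
\]

So there are at most two components $C_v$. Colour their shadows red and blue, colour all other pairs (including the pairs $vv$) green, and give each vertex $v$ the colour of $\partial C_v$. Suppose that red and blue both have weight at most $1/2$. We split $N_v=V(G)\setminus A_v$ into three sets:
\begin{itemize}
\item $O_v$, of those $u$ for which $uv$ has the colour opposite to that of $v$;
\item $S_v$, of those $u$ for which $uv$ is green and $u$ has the colour of $v$;
\item $T_v$, of those $u$ for which $uv$ is green and $u$ has the opposite colour.
\end{itemize}
Let $o(v),s(v),t(v)$ be their measures, and let $m(v)<1/2$ be their sum.

Fix $v$, say red, and drop it from the notation. Let $\rho(u)$ and $\rho_A(u)$ be the measures of the red neighbourhood of $u$ and of its part in $A$. Let $\lambda(u)$ be the measure of the neighbourhood of $u$ in $L(v)$, and let $\ell$ be the weight of $L(v)[T]$. The edges of $L(v)[N]$ are blue pairs in $O$ or green pairs in $S\cup T$. In particular, $\ell\le\int_Ts(u)$.

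Since $L(v)$ outweighs the red graph, $L(v)[N]$ outweighs the red pairs that meet $N$. Thus
\[
o^2+\ell+st+\int_S\lambda(u)>\int_N\rho(u)+\int_S\rho_A(u).
\]
We have $\rho(u)\ge o(u)$ for every $u$. For $u\in S$ we also have $\rho(u)>1/2$ and $\lambda(u)+\rho(u)-\rho_A(u)\le m$. With $I=\int_To(u)$, it follows that
\begin{equation}\label{eq:gain}
0<\int_O\big(o-o(u)\big)+\ell-I+s(m+t-1).
\end{equation}

If $s(u)\le o(u)$ for all $u$, then \eqref{eq:gain} fails at a vertex minimising $o(v)$. So $s(v)-o(v)/2$ has a positive maximum, and we now take $v$ to attain it. Then $o<2s$ and $\ell\le st+I/2$. Put $\kappa=3m-2s-1$. By \eqref{eq:gain},
\[
I/2<o^2+st+s(m+t-1)\le s\kappa.
\]
Hence $\kappa>0$, which forces $s<1/4$. The weight of $L(v)$ is now at most
\begin{align*}
(1-m)^2+o^2+s^2+2st+\ell&\le(1-m)^2+s(2o+s+3t+\kappa)\\
&\le(1-m)^2+s(2\kappa+1)\\
&\le(1-m)^2+s+\kappa/2=\tfrac12-m(\tfrac12-m)\le\tfrac12,
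\end{align*}
a contradiction.
\end{proof}

We next use the triangle case of a theorem of Huang, Linial, Naves, Peled and Sudakov \cite[Theorem 1.1]{HLNPS}. It states that for every $n$-vertex graph there is $w\in[0,1]$ such that the densities of triangles and of independent triples are, in some order, at most $(1-w)^3+o(1)$ and $3w^2-2w^3+o(1)$.

\begin{lemma}\label{lem:59}
For large $n$, every $n$-vertex $3$-graph with at least $0.59\binom n3$ edges has a component with at least $0.41\binom n3$ edges.
\end{lemma}

\begin{proof}
Otherwise the components can be split into two groups, each of density at least $0.18$: add components to the first group in decreasing order of size until it reaches $0.18$. In the shadow of the first group, the edges of that group are triangles and those of the second group are independent triples. So $1/4\le w\le0.44$ in the statement above. On this interval the two bounds sum to $1-3w(1-w)^2+o(1)<0.587$, a contradiction.
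\end{proof}

For large uniformity we reveal a random tuple one vertex at a time. Symmetry keeps its component undecided until about $r/\log r$ vertices remain, and these are too few to decide it. The first half of the argument is modelled on Gross's derivation of hypercontractivity from an entropy inequality \cite{Gross}.

\begin{lemma}\label{lem:martingale}
There is $c>0$ with the following property. Let $r\ge2$, let $\eps=c\sqrt{\log r/r}$ and let $n$ be large. Then every $n$-vertex $(r+1)$-graph $G$ of density at least $1-\eps$ has a component $C$ with $|\partial C|\ge\eps\binom nr$.
\end{lemma}

\begin{proof}
If $r\eps\le1/2$, then with probability at least $1/2$ every $r+1$ consecutive terms of a random sequence of $2r$ distinct vertices form an edge. Its two halves then lie in the shadow of one component, so some shadow has size at least $\frac12\binom{n-r}r$. By decreasing $c$, this deals with any bounded range of $r$. We may therefore assume that $c\le10^{-4}$ and that $r$ exceeds a large absolute constant.

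Suppose that the lemma fails, and let $V=V(G)$. Colour the tuples of $V^r$ in the shadow by their components, and give every other tuple, together with its permutations, a new colour. Each colour has measure less than $\eps\le r^{-1/4}$. After merging colours, there are at most $r^{1/4}+1$ of them, each of measure at most $2r^{-1/4}$.

Let $x_1,\dots,x_{r+1}$ be independent uniform vertices. Conditionally on $x_1,\dots,x_j$, let $p_j$ be the distribution of the colour of $(x_1,\dots,x_r)$, and let $b_j$ be the probability that $\{x_1,\dots,x_{r+1}\}\notin G$. For $j<r$ and given $x_1,\dots,x_{j+1}$, the tuples omitting $x_{r+1}$ and $x_{j+1}$ have colour distributions $p_{j+1}$ and $p_j$. Their colours agree if all $r+1$ vertices form an edge. Thus
\begin{equation}\label{eq:step}
\|p_{j+1}-p_j\|_\infty\le\tfrac12\|p_{j+1}-p_j\|_1\le b_{j+1}.
\end{equation}
Put $\eta=20\eps$, and let $E_j$ be the event that $b_0,\dots,b_j\le\eta$. The $b_j$ form a non-negative martingale with $b_0\le2\eps$, so $\PP(E_r)\ge0.9$ by Doob's inequality. Let $h=\lceil900r/\log r\rceil$ and $Q_j=\EE[\|p_j\|_2^2\,1_{E_j}]$.

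\medskip
\textbf{Step 1: $Q_{r-h}\le0.2$.}
Fix a colour $i$ and put $f_j=\eta+(1-\eta)p_j(i)$. For $j\le r-h$, let $\alpha_j=h/(60(r-j))$. Given $j<r-h$, condition on $x_1,\dots,x_j$ and write $u=r-j$, $\alpha=\alpha_{j+1}$ and $R=f_{j+1}/f_j$. Then $\EE R=1$, and $R\le2$ on $E_{j+1}$ by \eqref{eq:step}.

The function $f_r/f_j$ is a symmetric probability density on $V^u$. It is at most $1/f_j$, and each of its $u$ marginals has density $R$. Subadditivity of entropy therefore gives
\[
u\,\EE[R\log R]\le\log(1/f_j).
\]
For $0\le R\le2$ we have
\[
R^{1+\alpha}\le1+(1+\alpha)(R-1)+(\alpha+3\alpha^2)(R\log R-R+1).
\]
Indeed, the two sides agree to first order at $1$, and their second derivatives compare because $(1+\alpha)2^\alpha\le1+3\alpha$. The right side is also positive for $R>2$. Using $1+z\le e^z$, $\alpha-\alpha/u=\alpha_j$ and $\alpha f_j^\alpha\log(1/f_j)\le1$, we obtain
\[
\EE\big[f_{j+1}^{1+\alpha}1_{E_{j+1}}\big]
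\le1_{E_j}f_j^{1+\alpha}\Big(1+\frac{\alpha+3\alpha^2}u\log\frac1{f_j}\Big)
\le1_{E_j}f_j^{1+\alpha_j}+\frac{hf_j}{20u(u-1)}.
\]
Now remove the conditioning and sum over $j$. Since $\EE f_j=f_0\le r^{-1/5}$,
\[
\EE\big[f_{r-h}^{61/60}1_{E_{r-h}}\big]\le f_0^{1+\alpha_0}+f_0/20\le(e^{-3}+1/20)f_0\le f_0/10.
\]
We have $p_{r-h}(i)^2\le f_{r-h}^{61/60}$, and the values $f_0$ sum to at most $2$ over all colours. This completes the step.

\medskip
\textbf{Step 2: the last $h$ vertices.}
Write $\|p_{j+1}\|_2^2=Y+\|p_{j+1}-p_j\|_2^2$, where $Y=2\langle p_j,p_{j+1}\rangle-\|p_j\|_2^2$. Then $Y\ge-1$, and the mean of $Y$ given $x_1,\dots,x_j$ is $\|p_j\|_2^2$. By \eqref{eq:step},
\[
Q_{j+1}\le Q_j+\PP(E_j\setminus E_{j+1})+2\eta^2.
\]
As $p_r$ is a point mass, $0.9\le Q_r\le0.2+0.1+2h\eta^2$. This is impossible, since $2h\eta^2\le2\cdot1800\cdot400c^2<0.1$.
\end{proof}

\section{Spanning spheres}\label{sec:spheres}

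Fix $k\ge4$ and a manifold $M$. All spheres that we construct are piecewise linear. We join them by connected sums, as in \cite{ALLR,ILMPS}. If a copy of $M$ and a sphere share an edge $e$ and no vertex outside $e$, then their union with $e$ removed is a copy of $M$ on the union of their vertex sets. We call this \emph{gluing}.

\subsection{Spheres with one large part}

The next construction alters the join of two cycles. Nevo, Santos and Wilson \cite{NSW} used related constructions to obtain $3$-spheres with quadratically many bipyramids.

\begin{lemma}\label{lem:gadget}
Let $m\ge3$ and $m\le b\le m(m-1)$. The complete $k$-partite $k$-graph with parts of sizes $2,\dots,2,m,m,m,b$ has a spanning sphere containing any two prescribed disjoint edges.
\end{lemma}

\begin{proof}
By symmetry, it suffices to find a spanning sphere with some pair of disjoint edges. Suspension adds a part of size $2$ and preserves this property, so we may assume that $k=4$.

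Let $P$ be a polygon with vertices $\ZZ_{2m}$ in cyclic order. For $i\in\ZZ_m$, the pairs $xy$ with $x+y=2i+1$ are two sides and $m-2$ non-crossing chords of $P$. Cut $P$ along any subset of these chords and cone each region from a new vertex. This gives a triangulated disc $D_i$ in which every triangle has an even, an odd and a new vertex. The number of new vertices can be anything from $1$ to $m-1$, and we arrange that the $m$ discs have $b$ in total. Different discs use different chords, so they meet exactly in the boundary of $P$.

Take further vertices $a_i$ for $i\in\ZZ_m$, and let $K$ be the union of the cones $a_i*(D_i\cup D_{i+1})$. If no chords are used, then $K$ is the join of two cycles, which is a $3$-sphere. Introducing chords in $D_i$ replaces a ball, namely the suspension of $D_i$ with poles $a_{i-1},a_i$, by another ball with the same boundary. So $K$ is always a sphere, and its parts have the required sizes. Finally, $a_0$ with the triangle of $D_0$ on the side $\{0,1\}$ is disjoint from $a_1$ with the triangle of $D_1$ on the side $\{2,3\}$.
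\end{proof}

\subsection{Robust components}

Let $G$ be an $n$-vertex $k$-graph. A subgraph $C$ is \emph{$(\xi,q)$-robust} in $G$ if the following hold.
\begin{itemize}
\item[(R1)] Every member of $\partial C$ lies in at least $\xi n$ edges of $C$.
\item[(R2)] For all disjoint $e,f\in C$ and every set $W$ of at most $\xi n$ vertices, $G$ contains a sphere that has $e$ and $f$ as edges and has at most $q$ further vertices, none of them in $W$.
\end{itemize}

\begin{lemma}\label{lem:clean}
For every $\gamma>0$ there are $\xi,q>0$ such that, for large $n$, every $n$-vertex $k$-graph has at most $q$ subgraphs that are $(\xi,q)$-robust, have pairwise disjoint shadows, and together contain all but $\gamma n^k$ of its edges.
\end{lemma}

\begin{proof}
Call the $k$-graph $G$. Choose $\xi,1/q\ll\theta\ll\gamma,1/k$ and put $N=n^k$. An \emph{octahedron} is a complete $k$-partite $k$-graph with parts of size $2$; it is a sphere. Let $\Gamma$ be the graph on the edges of $G$ in which $e,f$ are joined if they are disjoint edges of an octahedron in $G$.

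Partition $V(\Gamma)$ so as to minimise the number of crossing edges minus $\theta$ times the number of crossing pairs. Comparison with the trivial partition shows that at most $\theta N^2/2$ edges cross. By minimality, every cut within a part has density at least $\theta$. Split the parts of size less than $\theta N$ into singletons, and call the other parts \emph{large}. There are at most $1/\theta$ large parts, and now at most $\theta N^2$ crossing edges.

We claim that each large part $P$ satisfies (R2). Let $e,f,W$ be given. The graph $\Gamma[P]$ has minimum degree at least $\theta^2N/2$. Let $U_1$ be the neighbourhood of $f$ in $P$, and obtain $U_{i+1}$ from $U_i$ by adding all members of $P$ with at least $\theta^3N/4$ neighbours in $U_i$. By the cut condition, each step adds at least a $\theta/2$-fraction of $P\setminus U_i$. So $|P\setminus U_\ell|\le\theta^2N/4$ for some $\ell=\ell(\theta)$, and $e$ has at least $\theta^2N/4$ neighbours in $U_\ell$.

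We can thus walk from $e$ into $U_\ell$ and then down to $U_1$, with at least $\theta^3N/4$ choices at each of at most $\ell$ steps. At most $\xi N+O(n^{k-1})$ of the choices meet $W$, $f$ or an earlier edge. This gives an $e$--$f$ path in $\Gamma$ made of pairwise disjoint edges, whose inner edges avoid $W$. Gluing its octahedra proves the claim.

It remains to separate the shadows. Let $x$ count the triples $(S,u,v)\in V(G)^{k-1}\times V(G)^2$ for which $S+u$ and $S+v$ are edges in different parts. By a random choice, we can group the parts into two classes $A,B$ so that at least $x/4$ triples have $S+u\in A$ and $S+v\in B$. By repeated use of Cauchy--Schwarz, a subset of $V(G)^{k-1}$ of density $\beta$ contains $\prod_i\{s_i,s_i'\}$ for at least $\beta^{2^{k-1}}n^{2k-2}$ choices of the $s_i,s_i'$. Apply this for each pair $(u,v)$ and use convexity. Each choice with distinct vertices gives an octahedron with disjoint edges in $A$ and $B$, and hence a crossing edge of $\Gamma$. Each crossing edge arises at most $k!^2$ times, so
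\[
\big(x/(4n^{k+1})\big)^{2^{k-1}}\le k!^2\theta+o(1).
\]
Therefore $x\le\gamma^2n^{k+1}/4$.

For every $(k-1)$-set $S$, fix a part with the most edges through $S$, and mark the other $y_S$ edges through $S$. Each of them is in a different part from at least $y_S$ edges through $S$. Hence $\sum y_S^2\le x$, which gives $\sum y_S\le\gamma n^k/2$. Delete all marked edges; the parts now have disjoint shadows. Then repeatedly delete all edges through any $(k-1)$-set of degree less than $\xi n$. This costs at most $\xi n^k$ edges, empties the singleton parts and ensures (R1).
\end{proof}

\subsection{Embedding manifolds}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. We also need the counting form of a theorem of Erd\H{o}s \cite{Erdos}: for fixed $a_1,\dots,a_k$, every set of $\Omega(n^k)$ tuples in $[n]^k$ contains $\Omega(n^{a_1+\dots+a_k})$ products of disjoint sets of sizes $a_1,\dots,a_k$.

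\begin{lemma}\label{lem:embed}
Let $\beta,\xi,q>0$ and let $n$ be large. Suppose that an $n$-vertex $k$-graph $G$ has a $(\xi,q)$-robust subgraph $C$ with $|L(v)\cap\partial C|\ge\beta n^{k-1}$ for every vertex $v$. Then $G$ contains a spanning copy of $M$.
\end{lemma}

\begin{proof}
Choose $1/n\ll1/m\ll\nu\ll\zeta\ll\alpha\ll\beta,\xi,1/q,1/k$. Let $H_v$ be the set of tuples $(u_1,\dots,u_k)$ with $\{u_1,\dots,u_k\}\in C$ and $\{u_1,\dots,u_{k-1},v\}\in G$. By (R1), $|H_v|\ge\beta\xi n^k$.

For $s\ge3$, an \emph{$s$-box} is a product of disjoint sets of sizes $2,\dots,2,s,s,s,s$ all of whose tuples are edges of $C$. In each box we fix two disjoint edges, its \emph{ends}. Lemma~\ref{lem:gadget} has the following consequence.
\begin{itemize}
\item[$(*)$] Let $U$ be a set of at most $s(s-2)$ vertices outside an $s$-box $B$, with $B\subseteq H_v$ for all $v\in U$. Then $G$ has a sphere on $V(B)\cup U$ that contains both ends of $B$.
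\end{itemize}

The barycentric subdivision of a triangulation of $M$ is $k$-partite, so $C$ contains a copy of $M$ of bounded size. Declare one of its edges \emph{active}. To \emph{attach} a disjoint sphere given by $(*)$, we use (R2) to join the active edge to one of its ends by a sphere whose further vertices are new, and glue twice. The other end becomes active. The result is again a copy of $M$.

\medskip
\textbf{Step 1: absorbers.}
Each $H_v$ contains at least $2\mu n^{2k+4}$ boxes with $s=3$, where $\mu=\mu(\beta,\xi,k)>0$. Select each $3$-box independently with probability $\alpha n^{-2k-3}$. By the inequalities of Chernoff and Markov, with positive probability at most $2\alpha n$ boxes are selected, every $H_v$ contains at least $\mu\alpha n$ of them, and $O_k(\alpha^2n)$ pairs of them share a vertex. After discarding these pairs, we have vertex-disjoint boxes of which every $H_v$ contains at least $\zeta n$.

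Attach the spheres given by $(*)$ with $U=\emptyset$ for these boxes in turn, keeping the further vertices outside all of the boxes. We obtain a copy $M_0$ of $M$ on $O_{k,q}(\alpha n)$ vertices. Any $\zeta n$ vertices that are left over later can be assigned to distinct boxes, with $v$ assigned to a box in $H_v$. By $(*)$, they can then be included by changing the spheres in those boxes while keeping their ends.

\medskip
\textbf{Step 2: a reservoir.}
Put each vertex outside $M_0$ into a set $R$ independently with probability $\zeta/2$. At least half of each $H_v$ avoids $M_0$. Repeated use of (R2) gives, for any disjoint $e,f\in C$, a list of $\xi n/(2q)$ joining spheres whose sets of further vertices are pairwise disjoint and avoid $M_0$. By the inequalities of Chernoff and McDiarmid, we can fix $R$ with $|R|\le2\zeta n/3$ such that $R$ contains at least $2k\nu n^k$ tuples of every $H_v$, and the further vertices of more than $\nu n$ spheres from every list.

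Consequently, whenever $|W|\le\nu n$, every $H_v$ has at least $\nu n^k$ tuples in $R\setminus W$, and (R2) can be satisfied with further vertices in $R\setminus W$.

\medskip
\textbf{Step 3: covering.}
Let $b=m(m-2)$ and $b'=\lceil2b/\nu\rceil$. Suppose that at most $\nu n/2$ vertices of $R$ have been used, and that we can choose $b'$ uncovered vertices outside $R$. By averaging, at least $\nu n^k/2$ tuples in the unused part of $R$ lie in $H_v$ for at least $b$ of these vertices $v$. So some $b$ of the vertices have $\Omega(n^k)$ such tuples in common, and hence a common $m$-box. Attach the sphere given by $(*)$, taking the further vertices from $R$.

Each round covers $b$ vertices outside $R$ and uses at most $2k+4m+q$ vertices of $R$. As $(2k+4m+q)/b<\nu/2$, we can continue until fewer than $b'$ vertices outside $R$ are uncovered. At most $\zeta n$ vertices then remain in total, and Step 1 absorbs them.
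\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:codegree}, \ref{thm:order} and~\ref{thm:small}]
Let $r=k-d$ and let $\delta$ be the claimed bound, with $c$ from Lemma~\ref{lem:martingale}. Suppose that $\delta_d(G)\ge(\delta+\eps)\binom{n-d}r$, where $1/n\ll\gamma\ll\eps,1/k$. Let $C_1,\dots,C_t$ be given by Lemma~\ref{lem:clean}, let $G'$ be their union, and give the members of $\partial C_i$ colour $i$. Call a $(d-1)$-set $\tau$ \emph{rich} if it lies in at least $(1-\delta-\eps/2)\binom nr$ sets of a single colour.

It suffices to find $\Omega(n^{d-1})$ rich sets. Indeed, as $t$ is bounded, one colour $i$ then serves for $\Omega(n^{d-1})$ of them. For each such $\tau$ and each $v\notin\tau$, the degree condition on $\tau+v$ shows that $\tau$ lies in at least $\frac\eps3\binom nr$ members of $L(v)\cap\partial C_i$. So $|L(v)\cap\partial C_i|=\Omega(n^{k-1})$ for every $v$, and Lemma~\ref{lem:embed} applies.

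\medskip
\textbf{Case 1: $r=1$ and $\delta=1/3$.}
We count in the style of Goodman \cite{Goodman}. Call a $(k-1)$-set \emph{heavy} if its degree in $G'$ exceeds $n/3$. All but an $O_k(\gamma/\eps)$-fraction of the $(k-1)$-sets are heavy. Choose at random a $(k-3)$-set $\rho$ and distinct vertices $a,b,c$ outside it, and consider the sets $\rho+a+b$, $\rho+a+c$ and $\rho+b+c$.

If their union is an edge of $G'$, then all three have the same colour. If all three are heavy, then two of them are extended to edges of $G'$ by the same vertex. These edges are adjacent, so the two sets have the same colour. Put $\tau=\rho+a$. By symmetry, $\tau+b$ and $\tau+c$ have the same colour with probability at least
\[
\tfrac13+\tfrac23\big(\tfrac13+\eps\big)-O_k(\gamma/\eps)\ge\tfrac59+\tfrac\eps2.
\]
If $\tau$ is not rich, then no colour takes more than two thirds of its extensions, and the conditional probability is at most $(2/3)^2+(1/3)^2=5/9$. So at least an $\eps/2$-fraction of the sets $\tau$ are rich.

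\medskip
\textbf{Case 2: $r\ge2$.}
At least half of the $(d-1)$-sets $\tau$ lie in $O_k(\gamma n^{r+1})$ edges of $G\setminus G'$. For such a $\tau$, take its link in $G'$ and remove the $O_k(\sqrt\gamma n)$ vertices whose degree there is more than $\sqrt\gamma n^r$ below their degree in its link in $G$. This leaves an $(r+1)$-graph $H$ with $\delta_1(H)\ge(\delta+\eps/2)\binom nr$.

Then $H$ has a component whose shadow has size at least $(1-\delta-\eps/2)\binom nr$. For $r=2$ and $\delta=1/2$, this follows from Theorem~\ref{thm:three}. For $r=3$ and $\delta=0.59$, apply Lemma~\ref{lem:59} to a vertex link of $H$; a component of that link lies in the shadow of a component of $H$. For $\delta=1-c\sqrt{\log r/r}$, apply Lemma~\ref{lem:martingale}. Adding $\tau$ to the edges of this component gives a connected subgraph of $G'$, which lies in a single $C_i$. So $\tau$ is rich.
\end{proof}

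Together with Lemma~\ref{lem:balls}, this proves Theorem~\ref{thm:order}.

\subsection{Lower bound constructions}

We use three standard properties of a copy $K$ of a manifold. It is tightly connected, every member of $\partial K$ lies in exactly two edges, and every non-empty link of a $(k-2)$-set is a single cycle. By the last property, $K$ cannot cross a cut vertex in the link graph of a $(k-2)$-set. A related obstruction for $3$-graphs appears in the concluding remarks of \cite{GHMN}.

\begin{proof}[Proof of Lemma~\ref{lem:codegree}]
All indices lie in $\ZZ_3$. Let $Z=\{z_0,z_1,z_2\}$, and split the other $n-3$ vertices as evenly as possible into $V_0,V_1,V_2$. Call a set $X$ \emph{ordinary} if it avoids $Z$, and define its \emph{type} to be
\[
\big(|X\cap V_0|-k,\ |X\cap V_1|,\ |X\cap V_2|\big)\in\ZZ_3^3.
\]
Let $e_0,e_1,e_2$ be the standard basis, and let $\one=e_0+e_1+e_2$. The coordinates of the type sum to $|X|-k$. Each vector with sum $-1$ is uniquely of the form $j\one-e_a$, and each vector with sum $1$ is uniquely of the form $j\one+e_a$. The edges of $G$ are the following $k$-sets, where $X$ is ordinary:
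\begin{itemize}
\item[(E0)] $X$, if $X$ has type $j\one$; its colour is $j$.
\item[(E1)] $X+z_i$, if $X$ has type $j\one-e_a$, where either $j=i-1$, or $j=i+1$ and $a\ne i$; its colour is $j$.
\item[(E2)] $X\cup(Z\setminus\{z_a\})$, if $X$ has type $j\one+e_a$; its colour is $a$.
\item[(E3)] $X\cup Z$, if $X$ has type $j\one$; it has no colour.
\end{itemize}
No edge of colour $i$ contains $z_i$.

Let $\sigma$ be an ordinary $(k-2)$-set, of type $j\one+e_a$, and write $\ZZ_3=\{a,b,c\}$. Adding a vertex of $V_a$, $V_b$ or $V_c$ gives type $j\one-e_a$, $(j+1)\one-e_c$ or $(j+1)\one-e_b$, respectively. So, on the vertices outside $\sigma$, the graph $L(\sigma)$ consists of the following pairs.
\begin{itemize}
\item In colour $j$: all pairs inside $V_a$, all pairs from $z_{j+1}$ to $V_a$, and, if $a\ne j+2$, all pairs from $z_{j+2}$ to $V_a$.
\item In colour $j+1$: all pairs between $V_b$ and $V_c$, all pairs from $z_{j+2}$ to $V_b\cup V_c$, and all pairs from $z_j$ to one or both of $V_b,V_c$.
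\item In colour $a$: the pair $Z\setminus\{z_a\}$.
\end{itemize}
If $a\in\{j,j+1\}$, then there are two colour classes, and they share only the vertex $z_{j+2}$. If $a=j+2$, then the classes $j$ and $j+1$ are vertex-disjoint and $z_jz_{j+1}$ is a bridge between them. In both cases every cycle of $L(\sigma)$ is monochromatic.

We check next that every $(k-1)$-set $S$ is extended to an edge by all of $V_i\setminus S$ for some $i$. This gives $\delta_{k-1}(G)\ge\lfloor n/3\rfloor-k$. If $|S\cap Z|\in\{0,3\}$, then $S\setminus Z$ has some type $j\one-e_a$, and $V_a$ works. If $|S\cap Z|=1$, then the claim follows from the description of $L(\sigma)$. If $S\cap Z=Z\setminus\{z_a\}$ and $S\setminus Z$ has type $t$, then $t-e_a=j\one-e_b$ for some $j$ and $b$, and $V_b$ works.

Now let $K\subseteq G$ be a copy of a manifold. Suppose that $K$ has an edge $X\cup Z$, with $X$ of type $j\one$. The set $X+z_j+z_{j+1}$ lies in a second edge of $K$, whose remaining vertex $v$ must be in $V_{j+2}$ by (E2). Then $X+v$ has type $j\one+e_{j+2}$, so $z_jz_{j+1}$ is a bridge of $L(X+v)$. But this pair lies on the link cycle of $X+v$ in $K$, a contradiction.

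Thus all edges of $K$ are coloured. Consider two adjacent ones. If they share two vertices of $Z$, then they have the same colour by (E2). Otherwise they share an ordinary $(k-2)$-set $\sigma$, and they have the same colour because the link cycle of $\sigma$ in $K$ is monochromatic. Hence all of $K$ has one colour $i$, and $K$ misses $z_i$.
\end{proof}

This completes the proof of Theorem~\ref{thm:codegree}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small}]
Split $n-2$ vertices evenly into $X$ and $Y$, and take a random bipartite graph between them with edge probability $p=0.94$. A subset of $X\cup Y$ is \emph{full} if all its $X$--$Y$ pairs lie in this graph. Colour a full triple red if it has a majority in $X$, and blue otherwise. Colour the remaining triples green.

Fix $z\in X$ and add two vertices $x,y$. Take as edges the full $4$-sets with at least three vertices on one side, the sets $T+x$ with $T$ red or green, and the sets $T+y$ with $T$ blue or green. Each edge inherits the colour of its triples in $X\cup Y$. Delete the green edges containing $z$. With high probability, the vertices of $X\cup Y$ have relative degree $\frac18+\frac12p^3+o(1)$, while $x$ and $y$ have relative degree $\frac78-\frac38p^2+o(1)$. Both limits exceed $0.54$.

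In the link of a pair from $X\cup Y$, only $x$ can meet both a red and a non-red edge, and only $y$ can meet both a blue and a non-blue edge. So all cycles in this link are monochromatic. Adjacent edges always share such a pair, and hence every copy of a manifold is monochromatic. It therefore misses $x$, $y$ or $z$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:codegree} settles the asymptotic codegree problem for spheres in all uniformities. With \cite{DHLNZ}, it shows that the codegree thresholds for components and spheres differ when $k=4$. Our construction does not decide the conjecture that codegree $n/k$ forces a spanning component.

For vertex degrees, we have not determined an exact threshold for any $k\ge4$. The only case of \cite[Conjecture 4.1]{ALLR} not decided by that paper or by Theorem~\ref{thm:false} is, asymptotically, $k=4$. There we know only that $1/2\le\delta_1^{\SC}(4)\le0.59$.

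\begin{problem}
Is $\delta_1^{\SC}(4)=1/2$? What are $\delta_1^{\HS}(4)$ and $\delta_2^{\HS}(4)$?
\end{problem}

The constants in Theorem~\ref{thm:order} do not match, and its two bounds have different orders when $k-d=k^{o(1)}$.

\begin{problem}
Does $(1-\delta_1^{\HS}(k))\sqrt{k/\log k}$ converge? Does $\delta_{k-r}^{\HS}(k)$ tend to $1$ as $r\to\infty$, uniformly in $k>r$?
\end{problem}

\end{document}
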